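\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,indentfirst}
\usepackage{geometry}
\def\dbl{\lbrace\kern-3pt\lbrace}
\def\dbr{\rbrace\kern-3pt\rbrace}
\def\End{\mathrm{End}}
\def\As{\mathrm{As}}
\def\Rep{\mathrm{Rep}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\ad{\mathrm{ad}}
\def\gr{\mathrm{gr}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cT{\mathcal T}

\begin{document}
\sloppy

\hfill{16W99, 17B38, 17B63 (MSC2020)}

\begin{center}
{\Large Modified double Poisson brackets on free algebras\\[3pt]
and the classification of $\lambda$-double Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a finite necessary and sufficient condition for a double bracket of any degree on a free associative algebra to be a modified double Poisson bracket. It implies the converse of the extension theorem of M.~Goncharov and V.~Gubarev. We show that quadratic modified double Poisson brackets reduce to double Poisson and double quasi-Poisson ones. Finally, we classify all finite-dimensional double Lie algebras of nonzero weight over any field of characteristic other than~2.
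\end{abstract}

\section{Introduction}

In 2008, M.~Van den Bergh~\cite{VdB} proposed double Poisson brackets as a structure on an associative algebra $A$ which makes all the spaces $\Rep_n(A)$ Poisson. If a Poisson bracket is needed only on the quotients $\Rep_n(A)/\!/GL_n$, then weaker structures suffice, such as double quasi-Poisson brackets~\cite{VdB} or the $H_0$-Poisson structures of W.~Crawley-Boevey~\cite{CB}.

While studying the Kontsevich system, S.~Arthamonov~\cite{Art15,Art17} arrived at {\bf modified double Poisson brackets}. They obey both Leibniz rules and so are determined by their values on generators. The other two axioms concern all elements of $A$, and it is not clear how to check them in finitely many steps. Two brackets on the free algebra of rank three were left in~\cite{Art17} as a conjecture.

In 2021, M.~Goncharov and V.~Gubarev~\cite{GG} defined {\bf $\lambda$-double Lie algebras} and proved that such a structure on a finite-dimensional space $V$ extends to a modified double Poisson bracket on the free algebra $\As\langle V\rangle$. This settled one case of the conjecture. They also showed that these algebras are never simple. In 2024, M.~Fairon~\cite{Fairon} generalized the extension theorem to {\bf mixed double Poisson algebras}, in which every generator has its own weight $\lambda_i$, and settled the other case. As reported in~\cite{Fairon}, A.~Savel'ev proved that case independently.

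Both extension theorems give only sufficient conditions. We prove the following results over a field of characteristic other than~2 (other than 2 and~3 in item~3).

\begin{enumerate}
\item A double bracket on $\As\langle V\rangle$, of any degree, is a modified double Poisson bracket if and only if two explicit systems of linear equations, written in terms of the generators, are solvable (Theorem~3). The theorems of~\cite{GG} and~\cite{Fairon} correspond to one particular solution. We also show that the weights of a mixed double Poisson algebra always agree up to sign (Theorem~5).

\item A map $V\otimes V\to V\otimes V$ extends to a modified double Poisson bracket if and only if it is a $\lambda$-double Lie bracket for some $\lambda$ (Theorem~6).

\item Every quadratic modified double Poisson bracket is the sum of a trivial bracket and either a double Poisson bracket or, after adjoining a square root to the field, a multiple of a double quasi-Poisson bracket (Theorem~7).

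\item For $\lambda\neq0$, the $n$-dimensional $\lambda$-double Lie algebras form a finite explicit list (Theorem~8). For $n=1,2,3,4$ it has $1,2,8,38$ members.
\end{enumerate}

By items 2 and 4, a modified double Poisson bracket preserving $V\otimes V$ is either a double Poisson bracket or a member of our list. We do not classify the algebras of weight~0, nor all quadratic double quasi-Poisson brackets. We do not know whether item~3 holds in higher degrees.

The combinatorial data in item~4 are not new. They are a version with a marked point of the associative Belavin---Drinfeld structures of T.~Schedler~\cite{Schedler} and A.~Polishchuk~\cite{Pol}. These authors used them, with formulas similar to ours, to classify trigonometric solutions of the associative Yang---Baxter equation with spectral parameters over $\mathbb C$. We treat the constant weighted equation and do not use their theorems. Our method adapts ideas of A.~Belavin and V.~Drinfeld~\cite{BD} and of E.~Karolinsky~\cite{Kar}; associative Manin triples were used by A.~Mudrov~\cite{Mudrov}. One member of the list was found by O.~Ogievetsky and T.~Popov~\cite{OP}. V.~Gubarev~\cite{Gub} recently characterized it among all Rota---Baxter operators by the degree of its minimal polynomial.

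The paper is arranged as follows. In~\S2, we collect definitions and known results. In~\S3, we find all bilinear identities of cyclic gradients. In~\S4, we prove the criterion. In~\S5, we apply it to quadratic brackets. In~\S6, which is independent of~\S\S3--5, we classify $\lambda$-double Lie algebras.

\section{Preliminaries}

The ground field $F$ has characteristic other than~2. In~\S\S2--5, the space $V$ has a basis $x_1,\dots,x_d$ with $d\geq2$, and $A=\As\langle V\rangle$ is the free unital associative algebra. We write $u=u'\otimes u''$ for $u\in A\otimes A$, omitting the summation, and $u^{(12)}=u''\otimes u'$.

\subsection{Double brackets}

By a double bracket on $A$ we mean a linear map $A\otimes A\to A\otimes A$ such that
$$
\dbl a,bc\dbr=(b\otimes1)\dbl a,c\dbr+\dbl a,b\dbr(1\otimes c),\quad
\dbl ab,c\dbr=(1\otimes a)\dbl b,c\dbr+\dbl a,c\dbr(b\otimes1).
$$
It is determined by the tensors $c_{ij}=\dbl x_i,x_j\dbr$, which may be arbitrary. Put $\{a,b\}=\dbl a,b\dbr'\dbl a,b\dbr''$.

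{\bf Definition 1}~\cite{Art17}. A double bracket is a modified double Poisson bracket if for all $a,b,c\in A$
\begin{gather}
\{a,b\}+\{b,a\}\in[A,A],\label{skew}\\
L(a,b,c):=\{a,\{b,c\}\}-\{b,\{a,c\}\}-\{\{a,b\},c\}=0.\label{jac}
\end{gather}

We call a double bracket {\it trivial} if $\{\cdot,\cdot\}=0$. Adding a trivial bracket does not affect~\eqref{skew} and~\eqref{jac}. In rank one,~\eqref{skew} forces the bracket to be trivial, which is why we assume $d\geq2$.

Set $\dbl a,u\otimes v\dbr_L=\dbl a,u\dbr\otimes v$, $\dbl a,u\otimes v\dbr_R=u\otimes\dbl a,v\dbr$, and $\dbl u\otimes v,a\dbr_L=\dbl u,a\dbr'\otimes v\otimes\dbl u,a\dbr''$. Let $\rho(p\otimes q\otimes z)=z\otimes p\otimes q$. Define
\begin{align*}
S(a,b)&=\dbl a,b\dbr+\dbl b,a\dbr^{(12)},\qquad t(a,b,c)=\dbl a,\dbl b,c\dbr\dbr_L,\\
D(a,b,c)&=t(a,b,c)-\dbl b,\dbl a,c\dbr\dbr_R-\dbl\dbl a,b\dbr,c\dbr_L,\\
U(a,b,c)&=t(a,b,c)+\rho\,t(b,c,a)+\rho^2t(c,a,b).
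\end{align*}
Then $S$ is again a double bracket, and $U(a,b,c)=\rho\,U(b,c,a)$. Write $\dbl a,b\dbr=g\otimes h$. Since $\rho\,t(b,c,a)=\dbl b,\dbl c,a\dbr^{(12)}\dbr_R$ and $\rho^2t(c,a,b)=\dbl c,g\dbr''\otimes h\otimes\dbl c,g\dbr'$, we have
\begin{equation}\label{UD}
U(a,b,c)=D(a,b,c)+\dbl b,S(a,c)\dbr_R+S(g,c)'\otimes h\otimes S(g,c)''.
\end{equation}

A double bracket is skew-symmetric if $S=0$. Such a bracket is double Poisson if $U=0$ and double quasi-Poisson if $U=\frac14Q$, where
\begin{multline*}
Q(a,b,c)=ca\otimes b\otimes1-ca\otimes1\otimes b-c\otimes ab\otimes1+c\otimes a\otimes b\\
-a\otimes b\otimes c+a\otimes1\otimes bc+1\otimes ab\otimes c-1\otimes a\otimes bc.
\end{multline*}
Note that $Q(a,b,c)=\rho\,Q(b,c,a)$. For a skew-symmetric bracket, $U$ and $Q$ obey the same Leibniz rules in each argument~\cite{VdB}. So an equality $U=\kappa Q$ may be checked on generators.

\subsection{Double Lie algebras and mixed algebras}

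{\bf Definition 2}~\cite{GG}. A $\lambda$-double Lie algebra is a space $W$ with a linear map $\dbl\cdot,\cdot\dbr\colon W\otimes W\to W\otimes W$ such that for all $a,b,c\in W$
$$
S(a,b)=\lambda(a\otimes b-b\otimes a),\qquad
D(a,b,c)=-\lambda\dbl a,c\dbr'\otimes b\otimes\dbl a,c\dbr''.
$$

A linear operator $R$ on $M_n(F)$ is a Rota---Baxter operator (RB-operator) of weight $\lambda$ if $R(x)R(y)=R(R(x)y+xR(y)+\lambda xy)$. It is $\lambda$-skew-symmetric if $R(x)+R^*(x)+\lambda x=\lambda\tr(x)1$, where $R^*$ is the adjoint for the trace form.

{\bf Theorem 1}~\cite[Theorem 7]{GG}. Let $f_1,\dots,f_n$ be a basis of $W$. The formula
\begin{equation}\label{RB}
\dbl f_k,f_l\dbr=\sum_m f_m\otimes R(e_{km})f_l
\end{equation}
gives a $GL(W)$-equivariant bijection between $\lambda$-double Lie brackets on $W$ and $\lambda$-skew-symmetric RB-operators of weight $\lambda$ on $\End(W)=M_n(F)$.

This is a rewriting of the axioms by means of the trace form, and it holds over any field.

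{\bf Definition 3}~\cite{Fairon}. A double bracket makes $A$ a mixed double Poisson algebra of weight $(\lambda_1,\dots,\lambda_d)$ if, with $\lambda_{ij}=\frac{\lambda_i+\lambda_j}2$ and $\mu_{ij}=\frac{\lambda_i-\lambda_j}2$,
\begin{gather}
S(x_i,x_j)=\lambda_{ij}(x_i\otimes x_j-x_j\otimes x_i)+\mu_{ij}(1\otimes x_ix_j-x_jx_i\otimes1),\label{M1}\\
D(x_i,x_j,x_k)=-\lambda_{ij}\,c_{ik}'\otimes x_j\otimes c_{ik}''+\mu_{ij}\,c_{ik}'\otimes1\otimes x_jc_{ik}''.\label{M2}
\end{gather}

If all $\lambda_i$ equal $\lambda$ and all $c_{ij}$ lie in $V\otimes V$, this is Definition~2.

{\bf Theorem 2}~\cite{GG,Fairon}. The bracket of a mixed double Poisson algebra, in particular the extension of a $\lambda$-double Lie bracket on $V$, is a modified double Poisson bracket.

We will obtain Theorem~2 again in Example~1.

\subsection{Cyclic gradients}

We use the standard calculus of cyclic words, see, e.\,g.,~\cite{MS}. Let $\hat A$ be obtained from $A$ by adjoining free letters $\xi_i,\eta_i,\zeta_i$, $1\leq i\leq d$. Denote by $|w|$ the class of $w$ modulo $[\hat A,\hat A]$. Cyclic words form a basis of this quotient. For a word $a=y_1\dots y_k$ in the letters $x_i$, put
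$$
\partial_ia=\sum_{s\colon y_s=x_i}y_{s+1}\dots y_ky_1\dots y_{s-1},\qquad \nabla a=(\partial_1a,\dots,\partial_da),
$$
and extend $\nabla$ linearly to $A$. For $Y,Z\in\hat A^d$, put
$$
\langle Y,Z\rangle=\sum_i|Y_iZ_i|,\qquad E(Y)=\sum_i[x_i,Y_i].
$$
Let $\delta_Y$ be the derivation of $\hat A$ which sends $x_i$ to $Y_i$ and kills the new letters. For $a\in A$, we have
\begin{equation}\label{calc}
|\delta_Ya|=\langle Y,\nabla a\rangle,\qquad E(\nabla a)=0,\qquad
\langle Z,\delta_Y\nabla a\rangle=\langle Y,\delta_Z\nabla a\rangle.
\end{equation}
Indeed, for a word $a$ the sum $E(\nabla a)$ telescopes. Both sides of the last equality are the sum over all ways to replace one letter of $|a|$ using $Y$ and another one using $Z$.

\section{Identities of cyclic gradients}

D.~Voiculescu~\cite{Voi} showed that the equation $E(Y)=0$ characterizes cyclic gradients over $\mathbb C$. We need a dual fact: every bilinear identity of cyclic gradients follows from this equation.

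Let $\mathcal W$ be the span of the cyclic words $|\xi_iu\eta_jv|$, where $u,v$ are words in the letters $x_k,\zeta_k$. Let $\cN\subset\mathcal W$ be the span of all $|E(\xi)u\eta_jv|$ and $|\xi_iuE(\eta)v|$.

{\bf Lemma 1}. An element $f\in\mathcal W$ vanishes under all substitutions $\xi=\nabla a$, $\eta=\nabla b$ with $a,b\in A$ if and only if $f\in\cN$.

{\sc Proof}. Elements of $\cN$ vanish by~\eqref{calc}. For the converse, define the height of $|\xi_iu\eta_jv|$ as the number of the letters $\xi_1,\eta_2$ in it. Call the word normal if it contains neither $x_1\xi_1$ nor $x_2\eta_2$ as a cyclic subword. Modulo $\cN$, we may use the relations
$$
x_1\xi_1\equiv\xi_1x_1-\sum_{i\neq1}[x_i,\xi_i],\qquad
x_2\eta_2\equiv\eta_2x_2-\sum_{j\neq2}[x_j,\eta_j].
$$
If $i=1$, move the final power of $x_1$ in $v$ to the beginning of $u$. After that, if $j=2$, move the final power of $x_2$ in $u$ to the beginning of $v$. The result is a normal word plus words of smaller height. By induction, $\mathcal W$ is spanned by $\cN$ and the normal words.

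It remains to show that a nonzero combination $f$ of normal words does not vanish on all gradients. Let $f_{ij}$ be the part of $f$ containing $\xi_i$ and $\eta_j$. Fix $(i,j)$ of maximal height with $f_{ij}\neq0$. Choose $m\geq2$ greater than the lengths of all $u,v$ occurring in $f$ and such that $m+1\neq0$ in $F$. Take
$$
a=(x_ix_1^m)^2,\qquad b=(x_jx_2^m)^2.
$$
Then $\partial_ka=0$ for $k\notin\{1,i\}$, and $\partial_ia$ equals $x_1^mx_ix_1^m$ multiplied by $2$ or by $2m+2$. The same holds for $b$, with $x_2$ and $j$ in place of $x_1$ and $i$. By maximality of the height, only $f_{ij}$ contributes to $f(\nabla a,\nabla b)$. Up to a nonzero factor, we obtain the image of $f_{ij}$ under the map
$$
|\xi_iu\eta_jv|\mapsto|(x_1^mx_ix_1^m)\,u\,(x_2^mx_jx_2^m)\,v|.
$$

This map is injective on normal words. Indeed, every maximal run of at least $m$ letters $x_1$ in the image meets the first bracketed factor. If $i\neq1$, there are two such runs, and they are separated by a single letter on one side only. This locates the factor. If $i=1$, there is one such run, and by normality it begins where the factor begins. The second factor is located in the same way, and we recover $u$ and $v$. Hence $f(\nabla a,\nabla b)\neq0$. \hfill$\square$

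\section{The criterion}

For $x\in A$, let $\ad^1_x$ act on the first two factors of a tensor by $p\otimes q\mapsto px\otimes q-p\otimes xq$. Let $\ad^2_x$ act in the same way on the second and third factors. Given $\Theta_1,\dots,\Theta_d\in A\otimes A$, put
$$
\theta_{ij}=\Theta_j''x_i\otimes\Theta_j'-\Theta_j''\otimes x_i\Theta_j'.
$$

{\bf Theorem 3}. Consider any double bracket on $A$.

a) It satisfies~\eqref{skew} if and only if there exist $\Theta_j\in A\otimes A$ such that for all $i,j$
\begin{equation}\label{C1}
S(x_i,x_j)=\theta_{ij}+\theta_{ji}^{(12)}.
\end{equation}

b) Let $(\Theta_j)$ be any solution of~\eqref{C1}. The bracket satisfies~\eqref{jac} if and only if there exist $\Phi_{jk},\Psi_{ik}\in A^{\otimes3}$ such that for all $i,j,k$
\begin{equation}\label{C2}
D(x_i,x_j,x_k)+c_{ik}'\otimes\Theta_j'\otimes\Theta_j''c_{ik}''=\ad^1_{x_i}\Phi_{jk}+\ad^2_{x_j}\Psi_{ik}.
\end{equation}

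{\sc Proof}. We encode families $u_{ij}\in A^{\otimes2}$ and $u_{ijk}\in A^{\otimes3}$ by the elements
$$
\sum_{i,j}|\eta_ju_{ij}'\xi_iu_{ij}''|,\qquad \sum_{i,j,k}|\zeta_ku_{ijk}'\xi_iu_{ijk}''\eta_ju_{ijk}'''|
$$
of $\mathcal W$. Both encodings are injective. Let $\Pi(\xi,\eta)$ encode $(c_{ij})$. Then $\Pi(\xi,\eta)=\langle H\xi,\eta\rangle=\langle\xi,H^*\eta\rangle$, where
$$
(H\xi)_j=\sum_ic_{ij}'\xi_ic_{ij}'',\qquad (H^*\eta)_i=\sum_jc_{ij}''\eta_jc_{ij}'.
$$
The Leibniz rules give, for $a,g\in A$,
\begin{gather}
\{a,g\}=\delta_{H\nabla a}(g),\qquad |\{a,g\}|=\Pi(\nabla a,\nabla g),\label{ham}\\
\delta_{H\xi}(g)=\sum_i\dbl x_i,g\dbr'\xi_i\dbl x_i,g\dbr'',\qquad
\delta_{H^*\zeta}(g)=\sum_k\dbl g,x_k\dbr''\zeta_k\dbl g,x_k\dbr'.\label{ham2}
\end{gather}

a) The element $\Sigma(\xi,\eta)=\Pi(\xi,\eta)+\Pi(\eta,\xi)$ encodes $S(x_i,x_j)$. By~\eqref{ham} and Lemma~1,~\eqref{skew} holds if and only if $\Sigma\in\cN$. Since $\Sigma$ is symmetric and $2\neq0$, this means that
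\begin{equation}\label{Sigma}
\Sigma(\xi,\eta)=|E(\xi)\Theta(\eta)|+|E(\eta)\Theta(\xi)|
\end{equation}
for some $\Theta(\eta)=\sum_j\Theta_j'\eta_j\Theta_j''$. This is~\eqref{C1}.

b) The map $L(a,b,\cdot)$ is a derivation. So~\eqref{jac} holds if and only if $\ell(a,b)=\sum_k|L(a,b,x_k)\zeta_k|$ is always zero. Put $p=\nabla a$, $q=\nabla b$, $Y=H^*\zeta$. Denote by $\Pi_Z$ the form obtained from $\Pi$ by applying $\delta_Z$ to its coefficients. By~\eqref{calc} and~\eqref{ham},
\begin{align*}
\sum_k|\{a,\{b,x_k\}\}\zeta_k|&=\Pi_{Hp}(q,\zeta)+\langle\delta_{Hp}q,Y\rangle=\Pi_{Hp}(q,\zeta)+\Pi(p,\delta_Yq),\\
\sum_k|\{b,\{a,x_k\}\}\zeta_k|&=\Pi_{Hq}(p,\zeta)+\langle\delta_{Hq}p,Y\rangle=\Pi_{Hq}(p,\zeta)+\Pi(q,\delta_Yp),\\
\sum_k|\{\{a,b\},x_k\}\zeta_k|&=\delta_Y\big(\Pi(p,q)\big)=\Pi_Y(p,q)+\Pi(\delta_Yp,q)+\Pi(p,\delta_Yq).
\end{align*}
The terms of $\ell(a,b)$ with second derivatives add up to $-\Sigma(\delta_Yp,q)$. Applying $\delta_Y$ to $E(p)=0$, we get $E(\delta_Yp)=-\sum_i[Y_i,p_i]$. Together with~\eqref{Sigma} and $E(q)=0$, this gives $\ell(a,b)=J(p,q)$, where
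$$
J(\xi,\eta)=\Pi_{H\xi}(\eta,\zeta)-\Pi_{H\eta}(\xi,\zeta)-\Pi_Y(\xi,\eta)+\sum_i|[Y_i,\xi_i]\Theta(\eta)|\in\mathcal W.
$$
By Lemma~1,~\eqref{jac} is equivalent to $J\in\cN$.

Write $J=J_++J_-$, where the letters of $J_+$ go in the cyclic order $\zeta,\xi,\eta$ and those of $J_-$ go in the order $\zeta,\eta,\xi$. The space $\cN$ respects this splitting. Since $\nabla$ kills $[A,A]$, condition~\eqref{skew} gives $L(a,b,c)+L(b,a,c)=0$. By Lemma~1, $J(\xi,\eta)+J(\eta,\xi)\in\cN$, and hence $J_-(\xi,\eta)+J_+(\eta,\xi)\in\cN$. So $J\in\cN$ if and only if $J_+\in\cN$.

By~\eqref{ham2}, the four summands of $J$ contribute to $J_+$ the encodings of
$$
\dbl x_i,c_{jk}\dbr_L,\quad -\dbl x_j,c_{ik}\dbr_R,\quad -\dbl c_{ij},x_k\dbr_L,\quad c_{ik}'\otimes\Theta_j'\otimes\Theta_j''c_{ik}'',
$$
respectively. Thus, $J_+$ encodes the left-hand side of~\eqref{C2}. The elements of $\cN$ of the same shape encode exactly the right-hand sides of~\eqref{C2}. \hfill$\square$

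{\bf Remark 1}. The right-hand sides of~\eqref{C1} and~\eqref{C2} are linear in the unknowns and raise the degree by one. So the degrees of the unknowns may be bounded in advance, and Definition~1 is checked by solving two finite linear systems.

{\bf Example 1}. Take
\begin{equation}\label{FaironTheta}
\Theta_j=\frac{\lambda_j}2(x_j\otimes1+1\otimes x_j),\qquad \Phi_{jk}=0,\qquad \Psi_{ik}=-\frac{\lambda_i}2\,c_{ik}'\otimes1\otimes c_{ik}''.
\end{equation}
Then~\eqref{C1} becomes~\eqref{M1} and~\eqref{C2} becomes~\eqref{M2}. This proves Theorem~2.

The next theorem shows that the failure of skew-symmetry can always be removed without changing $\{\cdot,\cdot\}$.

{\bf Theorem 4}. Let $\mathrm{char}\,F\neq2,3$. The modified double Poisson brackets on $A$ are exactly the sums of a trivial bracket and a skew-symmetric bracket such that, for some $\Omega_1,\dots,\Omega_d\in A^{\otimes3}$,
\begin{equation}\label{I2}
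U(x_i,x_j,x_k)=G_{ijk}+\rho\,G_{jki}+\rho^2G_{kij},\qquad G_{ijk}=\ad^1_{x_i}\ad^2_{x_j}\Omega_k.
\end{equation}

{\sc Proof}. The bracket with the values $\theta_{ij}$ on generators is trivial, since for it $(H\nabla a)_j=\Theta_j''E(\nabla a)\Theta_j'=0$. Subtracting it from a bracket satisfying~\eqref{C1}, we get a skew-symmetric one. So we may assume that the bracket is skew-symmetric, $\Theta_j=0$, and $D=U$.

Let $\cT$ be the span of the words $|\zeta_kp\xi_iq\eta_jz|$, where $p,q,z$ are words in $A$. Let $T\in\cT$ encode $U(x_i,x_j,x_k)$. It is invariant under the cyclic shift of $\xi,\eta,\zeta$. By a generalized word we mean a word of $\cT$ in which some (possibly none) of $\xi_i,\eta_j,\zeta_k$ are replaced by $E(\xi),E(\eta),E(\zeta)$. Let $\cT_\xi$ be spanned by the generalized words containing $E(\xi)$, and define $\cT_\eta,\cT_\zeta$ likewise. Condition~\eqref{C2} says that $T\in\cT_\xi+\cT_\eta$. It clearly follows from~\eqref{I2}.

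For the converse, call a generalized word reduced if it contains none of $x_1\xi_1$, $x_2\eta_2$, $x_1\zeta_1$. We rewrite $x_1\xi_1$ as $\xi_1x_1+E(\xi)-\sum_{i\neq1}[x_i,\xi_i]$, and similarly for the other two subwords. All resulting terms but the first have fewer letters $\xi_1,\eta_2,\zeta_1$. The first term can be taken only finitely many times in a row, because $x_1$ never passes the position of $\eta$ and $x_2$ never passes that of $\xi$. So the reduced generalized words span $\cT$.

Replacing $E(\xi),E(\eta),E(\zeta)$ by $x_1\xi_1,x_2\eta_2,x_1\zeta_1$ is a degree-preserving bijection from reduced generalized words to ordinary words. Hence they form a basis of $\cT$. The rewriting never removes a symbol $E$, so each of $\cT_\xi,\cT_\eta,\cT_\zeta$ is spanned by the basis elements containing the corresponding symbol.

By cyclic invariance, $T$ lies in $\cT_\xi+\cT_\eta$, in $\cT_\eta+\cT_\zeta$, and in $\cT_\zeta+\cT_\xi$. Therefore, every basis element occurring in $T$ contains at least two symbols $E$. Averaging over the three cyclic shifts gives~\eqref{I2}. \hfill$\square$

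Definition~3 allows arbitrary weights, but most of them cannot occur.

{\bf Theorem 5}. The weight of a mixed double Poisson algebra satisfies $\lambda_1^2=\dots=\lambda_d^2$.

{\sc Proof}. Let $p_{ij}$ be the coefficient of $x_i\otimes x_j$ in $c_{ij}$. By~\eqref{M1}, $p_{ii}=0$ and $p_{ik}+p_{ki}=\lambda_{ik}$ for $i\neq k$. Let $u_{ijk}$ be the coefficient of $x_i\otimes x_j\otimes x_k$ in $U(x_i,x_j,x_k)$. Then $u_{ijk}=u_{jki}$.

We compute $u_{ijk}$ from~\eqref{UD}. By~\eqref{M2}, the first summand contributes $-\lambda_{ij}p_{ik}$. By~\eqref{M1}, the second one contributes $\lambda_{ik}p_{jk}$ if $i\neq k$ and $0$ if $i=k$. In the third one only the terms with $g\in V$ matter, since $S(\cdot,x_k)$ raises the degree by one. It contributes $\lambda_{ik}p_{ij}$ if $i\neq k$ and $0$ if $i=k$. Thus, for $i\neq k$,
$$
0=u_{iki}=u_{iik}=(\lambda_{ik}-\lambda_i)p_{ik}=\tfrac12(\lambda_k-\lambda_i)p_{ik}.
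$$
By symmetry, $(\lambda_k-\lambda_i)p_{ki}=0$. Hence $(\lambda_k-\lambda_i)\lambda_{ik}=0$. \hfill$\square$

\section{Quadratic brackets}

{\bf Theorem 6}. A linear map $V\otimes V\to V\otimes V$ extends to a modified double Poisson bracket on $A$ if and only if it makes $V$ a $\lambda$-double Lie algebra for some $\lambda\in F$.

{\sc Proof}. Sufficiency is Theorem~2. Suppose that the extension is a modified double Poisson bracket. Taking the homogeneous part of~\eqref{C1}, we may assume that $\Theta_j=\alpha(x_j)\otimes1+1\otimes\beta(x_j)$ with $\alpha,\beta\in\End(V)$. The component of~\eqref{C1} in $A\otimes1$ reads $\beta(x_j)x_i=x_j\alpha(x_i)$. Hence $\alpha=\beta=\frac\lambda2\id$ for some $\lambda$, and~\eqref{C1} is the first axiom of Definition~2.

The left-hand side of~\eqref{C2} now equals $K_{ijk}+\ad^2_{x_j}\Psi_{ik}$, where $\Psi_{ik}$ is given by~\eqref{FaironTheta} with $\lambda_i=\lambda$, and
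$$
K_{ijk}=D(x_i,x_j,x_k)+\lambda\,c_{ik}'\otimes x_j\otimes c_{ik}''\in V^{\otimes3}.
$$
So the encoding of $(K_{ijk})$ lies in $\cN$. The substitution $\xi_i=x_i$, $\eta_j=x_j$ kills $\cN$, while it takes the words $|\zeta_kx_p\xi_ix_q\eta_jx_s|$ to distinct cyclic words. Hence $K_{ijk}=0$, which is the second axiom. \hfill$\square$

A double bracket is {\it quadratic} if all $c_{ij}$ are homogeneous of total degree two, so the terms $uv\otimes1$ and $1\otimes uv$ with $u,v\in V$ are allowed too. The Kontsevich bracket of~\cite{Art15} and both brackets from the conjecture in~\cite{Art17} are quadratic.

{\bf Theorem 7}. Let $\mathrm{char}\,F\neq2,3$. A quadratic bracket is a modified double Poisson bracket if and only if it is the sum of a trivial bracket and a quadratic skew-symmetric bracket with $U=\kappa Q$ for some $\kappa\in F$.

The last bracket is double Poisson if $\kappa=0$. If $4\kappa=\lambda^2\neq0$, it is $\lambda$ times a double quasi-Poisson bracket.

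{\sc Proof}. We have $Q(u,v,w)=\ad^1_u\ad^2_v(w\otimes1\otimes1-1\otimes1\otimes w)$, so the condition is sufficient by Theorem~3. (This direction goes back to~\cite{VdB}.)

For the converse, apply the proof of Theorem~4 with homogeneous $\Theta_j$ and $\Omega_k$. We may assume that the bracket is quadratic and skew-symmetric and satisfies~\eqref{I2} with
$$
\Omega_k=\beta(x_k)\otimes1\otimes1+1\otimes\gamma(x_k)\otimes1+1\otimes1\otimes\alpha(x_k),\qquad\alpha,\beta,\gamma\in\End(V).
$$
It is enough to show that $\gamma=0$ and $\beta=-\alpha$ is a scalar.

Let $\tau$ be the switch map of $V\otimes V$. For $u,v\in V$, write
$$
\dbl u,v\dbr=r(u\otimes v)+1\otimes s(u\otimes v)-s(v\otimes u)\otimes1,
$$
where $r,s\in\End(V\otimes V)$ and $\tau r\tau=-r$. The values of $s$ are read as elements of $A$ of degree two. Put $r(v\otimes w)=h\otimes h'$ and $s(w\otimes v)=g\otimes g'$. Then
\begin{multline*}
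t(u,v,w)=r(u\otimes h)\otimes h'+1\otimes s(u\otimes h)\otimes h'-s(h\otimes u)\otimes1\otimes h'\\
-\big((g\otimes1)r(u\otimes g')+r(u\otimes g)(1\otimes g')+g\otimes s(u\otimes g')\\
-s(g\otimes u)\otimes g'-g\,s(g'\otimes u)\otimes1+1\otimes s(u\otimes g)g'\big)\otimes1.
\end{multline*}
The right-hand side of~\eqref{I2} is expanded by the rule
$$
\ad^1_u\ad^2_v(p\otimes q\otimes z)=pu\otimes qv\otimes z-pu\otimes q\otimes vz-p\otimes uqv\otimes z+p\otimes uq\otimes vz.
$$
Compare the components of~\eqref{I2} of multidegrees $(2,1,0)$, $(1,2,0)$, $(3,0,0)$. We regard the first two as operators applied to $w\otimes u\otimes v$ and the last one as an operator applied to $w\otimes v\otimes u$. Let $\tilde r=r\tau$, and let the subscripts indicate the tensor factors on which an operator acts. We get
\begin{align}
s_{12}r_{23}-r_{23}s_{13}+s_{12}s_{13}&=\beta_1-\alpha_2-\alpha_3+\gamma_2\tau_{23},\label{E1}\\
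s_{23}\tilde r_{12}-\tilde r_{12}s_{13}-s_{23}s_{13}&=\alpha_3-\beta_1-\beta_2+\gamma_2\tau_{12},\label{E2}\\
s_{12}s_{23}-s_{23}s_{12}&=\gamma_2.\label{E3}
\end{align}
For quadratic double Poisson brackets, the right-hand sides vanish, cf.~\cite{ORS}.

The trace of~\eqref{E3} over the second factor gives $\tr\,\gamma=0$. Write $s=\sum a_k\otimes b_k$ with $a_k,b_k\in\End(V)$ and put $X=\sum a_ka_l\otimes b_lb_k$. Apply the map $x\otimes y\otimes z\mapsto x\otimes zy$ to~\eqref{E1} and the map $x\otimes y\otimes z\mapsto xy\otimes z$ to~\eqref{E2}. In both cases the first two terms cancel, and the term with $\gamma$ turns into $\tr\,\gamma=0$. We obtain
$$
X=\beta\otimes1-2(1\otimes\alpha),\qquad -X=1\otimes\alpha-2(\beta\otimes1).
$$
So $\beta\otimes1+1\otimes\alpha=0$, that is, $\beta=-\alpha=\frac\kappa3\id$ for some $\kappa\in F$.

Now add a tensor factor with number $0$ and take the commutator of $s_{01}$ with~\eqref{E1}. By~\eqref{E3}, $[s_{01},s_{12}]=[s_{01},s_{13}]=\gamma_1$. This gives $\gamma_1s_{13}=-s_{12}\gamma_1$. Hence both sides act only on the first factor, and $\gamma_1s_{12}=\gamma_1s_{13}=\varepsilon_1$ for some $\varepsilon\in\End(V)$. Multiplying~\eqref{E1} by $\gamma_1$ on the left, we get
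$$
\varepsilon_1s_{13}=\kappa\gamma_1+\gamma_1\gamma_2\tau_{23}.
$$
So $\gamma_1\gamma_2\tau_{23}=\sum_{i,j}\gamma\otimes\gamma e_{ij}\otimes e_{ji}$ lies in $\End(V)\otimes1\otimes\End(V)$. If $\gamma\neq0$, then some $\gamma e_{ij}$ has rank one. It is not a scalar since $d\geq2$, a contradiction. Thus, $\gamma=0$ and $U=\kappa Q$. \hfill$\square$

The next corollary strengthens the conclusion of the theorem of~\cite{GG}. It also shows that $\lambda$-double Lie algebras underlie all quadratic brackets.

{\bf Corollary 1}. Let $\mathrm{char}\,F\neq2,3$.

a) If $V$ is a $\lambda$-double Lie algebra, then the formula
$$
\dbl u,v\dbr^{q}=\dbl u,v\dbr+\tfrac\lambda2(v\otimes u-u\otimes v+1\otimes uv-vu\otimes1),\qquad u,v\in V,
$$
defines a skew-symmetric bracket on $A$ with $U=\frac{\lambda^2}4Q$. For $\lambda=\pm1$, it is double quasi-Poisson.

b) Let $r$ be the $V\otimes V$-component of a quadratic skew-symmetric bracket with $U=\frac{\lambda^2}4Q$. Then $r+\frac\lambda2(\id-\tau)$ is a $\lambda$-double Lie bracket on $V$.

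{\sc Proof}. a) This bracket is obtained by subtracting $\theta_{ij}$ for $\Theta_j$ as in~\eqref{FaironTheta}. It has $s=\frac\lambda2\id$, so~\eqref{E1} gives $\kappa=\lambda^2/4$.

b) By cyclic symmetry, the equality $U=\kappa Q$ consists of~\eqref{E1}--\eqref{E3} with $\beta=-\alpha=\frac\kappa3\id$, $\gamma=0$, and of the component of multidegree $(1,1,1)$, which involves only $r$. So it remains true if we replace $s$ by $\frac\lambda2\id$. Add back the trivial bracket from a) and apply Theorem~6. \hfill$\square$

\section{Classification of $\lambda$-double Lie algebras}

In this section, $V$ has any finite dimension $n\geq1$.

{\bf Definition 4}. An admissible pair $(C,\Gamma)$ consists of a permutation $C$ of $\{0,1,\dots,n\}$ with a single cycle and a subset $\Gamma\subset\{1,\dots,n-1\}$ such that $C(a)\neq0$ and $C(a+1)=C(a)+1$ for all $a\in\Gamma$.

Joining $a$ with $a+1$ for all $a\in\Gamma$, we split $\{0,\dots,n\}$ into intervals called {\it blocks}. Their images under $C$ are again intervals, called {\it coblocks}. The set $\{0\}$ is both a block and a coblock. Define an operator $\sigma$ on $M_n(F)$ by $\sigma(e_{ab})=e_{C(a)C(b)}$ if $a,b$ lie in one block and $C(a)\neq0$, and $\sigma(e_{ab})=0$ otherwise. Its adjoint $\sigma^*$ takes these $e_{C(a)C(b)}$ back to $e_{ab}$ and kills the other matrix units. Both operators are nilpotent, since $C$ is a cycle. Put
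$$
R_{C,\Gamma}(e_{ab})=\begin{cases}
\sum\limits_{k\geq1}\sigma^k(e_{ab}),&a\leq b,\\[6pt]
-\sum\limits_{k\geq0}(\sigma^*)^k(e_{ab}),&a>b.
\end{cases}
$$

{\bf Theorem 8}. Let $\lambda\neq0$. Each $\lambda R_{C,\Gamma}$ is a $\lambda$-skew-symmetric RB-operator of weight $\lambda$ on $M_n(F)$. Every such operator is $GL_n(F)$-conjugate to $\lambda R_{C,\Gamma}$ for exactly one admissible pair. Thus, by~\eqref{RB}, the isomorphism classes of $n$-dimensional $\lambda$-double Lie algebras are in bijection with the admissible pairs.

After rescaling, we may take $\lambda=1$. Let $\hat M=\End(V)\times F$ act on $V\oplus Ff_0$. On $\hat M\times\hat M$, consider the functional $\Tr(p,q)=\tr\,p-\tr\,q$ and the non-degenerate symmetric form $\Tr(ww')$. Given a linear operator $R$ on $\End(V)$, put $B=R+\id$ and
$$
\Lambda_0(R)=\{((Bx,0),(Rx,\tr\,x))\mid x\in\End(V)\},\qquad \Lambda(R)=\Lambda_0(R)\oplus F1.
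$$
Then $\dim\Lambda(R)=n^2+1$, and $\Tr$ vanishes on $\Lambda(R)$. Moreover, $\Lambda_0(R)$ consists of the pairs $(p,q)\in\Lambda(R)$ with $pf_0=0$, and it determines $R$.

The product of the elements of $\Lambda_0(R)$ corresponding to $x$ and $y$ can correspond only to $z=B(x)B(y)-R(x)R(y)=R(x)y+xR(y)+xy$. It does so when $R(z)=R(x)R(y)$ and $\tr\,z=\tr\,x\,\tr\,y$. Hence $\Lambda_0(R)$ is a subalgebra if and only if $R$ is a 1-skew-symmetric RB-operator of weight~1.

A flag is a chain of subspaces of $V$ containing $0$ and $V$. Its {\it factors} are the successive quotients together with the line $Ff_0$. A {\it gluing} $(\cF,\cG,\varphi)$ consists of two flags and a linear isomorphism $\varphi$ from the direct sum of the factors of $\cF$ to that of $\cG$, which maps each factor onto a factor. It defines the unital subalgebra
$$
\Lambda(\cF,\cG,\varphi)=\{(p,q)\mid p\text{ preserves }\cF,\ q\text{ preserves }\cG,\ \varphi\,\gr(p)=\gr(q)\,\varphi\},
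$$
where $\gr$ denotes the action on the factors. Let $m$ be the sum of the squared dimensions of the factors of $\cF$. Both stabilizers in $\hat M$ have dimension $(n^2+1+m)/2$, and we impose $m$ independent conditions. So $\dim\Lambda(\cF,\cG,\varphi)=n^2+1$.

In Lemmas~2 and~3, $R$ is a 1-skew-symmetric RB-operator of weight~1 and $\Lambda=\Lambda(R)$.

{\bf Lemma 2}. We have $\Lambda=\Lambda(\cF,\cG,\varphi)$ for some gluing.

{\sc Proof}. The subalgebra $\Lambda$ is isotropic and has half the dimension, so $\Lambda^\perp=\Lambda$. It acts on $V$ through each of the two projections. Let $\cF$ and $\cG$ be composition series of these two modules, and let $P\subset\hat M\times\hat M$ be their stabilizer. Then $P^\perp$ is the kernel of the action of $P$ on the factors. From $\Lambda\subset P$ we get $P^\perp\subset\Lambda$.

So $\bar\Lambda=\Lambda/P^\perp$ is an isotropic subalgebra of half the dimension in $\prod\End(W)$, where $W$ runs over the factors of both flags. All $W$ are simple $\bar\Lambda$-modules and their sum is faithful. Hence $\bar\Lambda$ is semisimple.

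Consider a simple component $M_k(\Delta)$ of $\bar\Lambda$, where $\Delta$ is a division algebra, and suppose that it acts nontrivially on $l$ factors. It is isotropic in the product of the corresponding $\End(W)$, so it has at most half the dimension of this product. Summing over the components, we see that equality holds for each of them. Thus, $2k^2\dim\Delta=l(k\dim\Delta)^2$, that is, $l\dim\Delta=2$.

A primitive idempotent of the component has rank $\dim\Delta$ on each of the $l$ factors, and $\Tr$ vanishes on it. Since $2\neq0$, we conclude that $\Delta=F$, $l=2$, and the two factors belong to different flags. Let $\varphi$ be the sum of module isomorphisms between these pairs of factors. Then $\Lambda\subset\Lambda(\cF,\cG,\varphi)$, and the dimensions coincide. \hfill$\square$

A basis $f_1,\dots,f_n$ of $V$ and an admissible pair define the {\it standard gluing}. Here $\cF$ consists of the spans of $f_1,\dots,f_a$ with $a\notin\Gamma$, the flag $\cG$ consists of the spans of $f_{a+1},\dots,f_n$ with $a\notin C(\Gamma)$, and $\varphi(f_a)=f_{C(a)}$.

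{\bf Lemma 3}. The algebra $\Lambda$ is defined by a standard gluing in some basis.

{\sc Proof}. Take the gluing from Lemma~2. Any flag $\mathcal X$ induces a flag in every factor of $\cG$, where $Ff_0$ gets the trivial flag. Transporting these by $\varphi^{-1}$ to the factors of $\cF$, we get a refinement of $\cF$, denoted by $\varphi^{-1}(\mathcal X)$. In the same way, we get a refinement $\varphi(\mathcal X)$ of $\cG$. Let $(p,q)\in\Lambda$. If $q$ preserves $\mathcal X$, then $p$ preserves $\varphi^{-1}(\mathcal X)$. If $p$ preserves $\mathcal X$, then $q$ preserves $\varphi(\mathcal X)$. Put
$$
\cF^0=\cF,\quad\cF^{k+1}=\varphi^{-1}(\cF^k),\qquad\cG^0=\cG,\quad\cG^{k+1}=\varphi(\cG^k).
$$
By induction, each flag in these sequences refines the previous one. So the sequences stabilize at some flags $\cF^\infty$ and $\cG^\infty$.

We claim that $B^{k+1}x$ preserves $\cF^k$ for all $x\in\End(V)$. This is clear for $k=0$. If it holds for $k$ and $y=B^{k+1}x$, then $Ry=B^{k+1}(Rx)$ preserves $\cF^k$. Hence $By=B^{k+2}x$ preserves $\cF^{k+1}$. Similarly, $R^{k+1}x$ preserves $\cG^k$.

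The operators $B^{k+1}$ and $R^{k+1}$ are coprime polynomials in $R$. So every endomorphism of $V$ is a sum of one preserving $\cF^\infty$ and one preserving $\cG^\infty$. For $X\in\cF^\infty$ and $Y\in\cG^\infty$, it follows that every endomorphism maps $X\cap Y$ into $X+Y$. Therefore, $X\cap Y=0$ or $X+Y=V$.

Any two flags have a common adapted basis. Regard the members of $\cF^\infty$ and $\cG^\infty$ as subsets of such a basis. By what we have just proved, the members of $\cF^\infty$ and the complements of the members of $\cG^\infty$ form one chain. So we may order the basis as $f_1,\dots,f_n$ in such a way that the members of $\cF^\infty$ are initial segments and those of $\cG^\infty$ are final segments.

For $1\leq a<n$, say that $\cF^k$ cuts at $a$ if it contains the span of $f_1,\dots,f_a$. Say that $\cG^k$ cuts at $a$ if it contains the span of $f_{a+1},\dots,f_n$. Let $\Gamma$ be the set of all $a$ at which $\cF$ does not cut. The factors of $\cF$ and of $\cG$ correspond to intervals in $\{0,\dots,n\}$. Let $C$ be the permutation which maps the interval of each factor $W$ of $\cF$ increasingly onto the interval of $\varphi(W)$. Then $(C,\Gamma)$ satisfies Definition~4, except that we do not know yet that $C$ is a cycle. Also, $\cG$ cuts exactly outside $C(\Gamma)$.

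Let $a\in\Gamma$. Comparing the dimensions of the members of the induced flags, we see that $\cF^{k+1}$ cuts at $a$ if and only if $\cF^k$ cuts at $C(a)$. Likewise, $\cG^{k+1}$ cuts at $C(a)$ if and only if $\cG^k$ cuts at $a$. Therefore, each of $\cF^\infty$ and $\cG^\infty$ fails to cut at $a$ exactly when the whole $C$-orbit of $a$ lies in $\Gamma$. In particular, they have the same cuts.

These cuts split $\{1,\dots,n\}$ into intervals. We call them, together with $\{0\}$, pieces. They are permuted by $C$. Let $V_I$ be the span of the $f_a$ with $a$ in a piece $I$. In a factor of $\cF$ or of $\cG$, the image of $V_I$ is the intersection of a member of the flag induced by $\cF^\infty$ with a member of the flag induced by $\cG^\infty$. The map $\varphi$ respects both induced flags, since $\cF^\infty=\varphi^{-1}(\cF^\infty)$ and $\cG^\infty=\varphi(\cG^\infty)$. Hence $\varphi(V_I)=V_{C(I)}$.

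Suppose that an orbit of pieces does not contain $\{0\}$. Let $e$ be the coordinate projection onto the sum of the corresponding $V_I$. Then $((e,0),(e,0))\in\Lambda$, so $e=Bx=Rx$ for some $x$. This gives $x=0$ and $e=0$, a contradiction.

So all pieces lie in the orbit of $\{0\}$. Hence they are singletons, $C$ is a cycle, and $\varphi(f_a)$ is a multiple of $f_{C(a)}$. Rescaling $f_{C(0)},f_{C^2(0)},\dots$ in turn, we achieve $\varphi(f_a)=f_{C(a)}$ whenever $C(a)\neq0$. The remaining scalar may be set to~1, because rescaling $\varphi$ on one factor does not change the algebra. \hfill$\square$

{\sc Proof of Theorem 8}. Let $\Lambda'$ be the algebra of the standard gluing of an admissible pair, and let $R=R_{C,\Gamma}$. We check that $\Lambda_0(R)\subset\Lambda'$ on the matrix units $x=e_{ab}$.

If $a\leq b$, then $Bx=\sum_{k\geq0}\sigma^k(x)$ is upper triangular, so it preserves $\cF$. The map $\varphi$ transports $\gr(Bx,0)$ to $(\sigma(Bx),\nu)$, where $\nu$ is the diagonal entry of $Bx$ at the index $C^{-1}(0)$. We have $\sigma(Bx)=Rx$, and $\nu=\tr\,x$ since $C$ is a cycle. If $a>b$, then $Rx$ is strictly lower triangular, so it preserves $\cG$. The map $\varphi^{-1}$ transports $\gr(Rx,0)$ to $(\sigma^*(Rx),0)=(Bx,0)$.

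Counting dimensions, we see that $\Lambda'=\Lambda(R)$. So $\Lambda_0(R)=\{(p,q)\in\Lambda'\mid pf_0=0\}$ is a subalgebra, and $R_{C,\Gamma}$ is a 1-skew-symmetric RB-operator of weight~1. By Lemma~3, every such operator equals some $R_{C,\Gamma}$ in a suitable basis.

It remains to prove uniqueness. The two projections of $\Lambda'$ to $\End(V)$ are the full stabilizers of $\cF$ and $\cG$. So these flags are recovered as the sets of invariant subspaces. A factor of $\cF$ is matched with a factor of $\cG$ exactly when they are isomorphic $\Lambda'$-modules. Thus, the ordered lists of the sizes of blocks and coblocks, and the matching between them, are invariant under conjugation. They determine $(C,\Gamma)$. \hfill$\square$

{\bf Example 2}. Let $\Gamma=\varnothing$. Write $k\prec l$ if $k$ precedes $l$ in the sequence $C(0),C^2(0),\dots,C^n(0)$. We get $n!$ pairwise non-isomorphic algebras
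$$
\dbl f_k,f_l\dbr=\lambda\big([k\prec l]\,f_k\otimes f_l-[k>l]\,f_l\otimes f_k\big),
$$
where $[\,\cdot\,]$ equals 1 if the condition holds and 0 otherwise. They include Examples~1 and~2 of~\cite{GG}. The bracket $\dbl\cdot,\cdot\dbr^{II}$ of S.~Arthamonov on the generators $a_1,a_2,a_3$ is the case $\lambda=-1$, $C=(0\,2\,1\,3)$, $(f_1,f_2,f_3)=(a_1,a_3,a_2)$.

{\bf Example 3}. The pair $C=(0\,1\dots n)$, $\Gamma=\{1,\dots,n-2\}$ gives Example~4 of~\cite{GG}, which corresponds to the operator from~\cite{OP,Gub}.

For $n\leq2$, the set $\Gamma$ is empty. For $n=3$, there are two pairs with $|\Gamma|=1$. For $n=4$, there are twelve pairs with $|\Gamma|=1$ and two with $|\Gamma|=2$. So the numbers of isomorphism classes for $n=1,2,3,4$ are $1,2,8,38$.

Recall that a subspace $I$ is an ideal of $V$ if $\dbl V,I\dbr+\dbl I,V\dbr\subset I\otimes V+V\otimes I$. The classification sharpens the absence of simple algebras proved in~\cite{GG}.

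{\bf Corollary 2}. Every nonzero finite-dimensional $\lambda$-double Lie algebra $V$ with $\lambda\neq0$ has a subspace $I$ of codimension one such that $\dbl V,V\dbr\subset I\otimes V+V\otimes I$. In particular, $I$ is an ideal.

{\sc Proof}. Let $m=C(0)$, and let $I$ be spanned by the $f_a$ with $a\neq m$. By~\eqref{RB}, it is enough to check that the $m$-th row of $R_{C,\Gamma}(e_{km})$ is zero for all $k$. For $k\leq m$, this holds because the $m$-th row vanishes on the image of $\sigma$. For $k>m$, we have $R_{C,\Gamma}(e_{km})=-e_{km}$, since $\{m\}$ is a coblock. \hfill$\square$

{\bf Remark 2}. The restriction on the characteristic in Theorem~8 is necessary. In characteristic~2, the bracket $\dbl f,f\dbr=f\otimes f$ defines a one-dimensional 1-double Lie algebra which is not on the list.

\end{document}
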